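\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\MN}{\mathcal{MN}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Zeros of the fields of a knotted wire]
{On the zeros of the electric and magnetic fields of a knotted wire}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bend a wire into a given link type $L$. We prove that the least possible
number of zeros of its field, all assumed nondegenerate, is $2t(L)+1$ if the
wire is uniformly charged, and $\MN(L)$ if it carries a current with nonzero
magnetic moment. Here $t(L)$ is the tunnel number and $\MN(L)$ is the
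Morse--Novikov number. The first equality settles a problem of Lipton,
Townsend and Strogatz.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Background}

Let $L$ be an oriented link type. A \emph{wire} is a representative
$W\subset\R^3$ of $L$, smooth unless stated otherwise. Its unit tangent
vector is denoted by $\tau$. We shall compare two topological invariants of
$L$ with two invariants coming from physics.

\medskip
\emph{A. Tunnel number and Morse--Novikov number.}
The tunnel number $t(L)$, due to B.~Clark \cite{Cl}, is the least number of
arcs that must be attached to $L$ to make its exterior a handlebody.
A Morse map from the exterior of $L$ to $S^1$ is \emph{regular} if near the
boundary it is the meridional angle of some framing. The least number of
critical points of such a map is the Morse--Novikov number $\MN(L)$ of
A.~Pajitnov, L.~Rudolph and C.~Weber \cite{PRW}. It is even, and it vanishes
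exactly for fibred links. Pajitnov \cite{Pa} proved that
\begin{equation}\label{f:paj}
\MN(L)\leq 2t(L).
\end{equation}

\medskip
\emph{B. Electric zeros.}
A uniformly charged wire has the field
$$
E_W(x)=\int_W\frac{x-y}{|x-y|^3}\,ds(y).
$$
Its zeros are the equilibria of a test charge. Let $Z_e(L)$ be the least
number of zeros, taken over the wires for which all zeros are nondegenerate.
M.~Lipton \cite{Li} introduced this invariant for knots and proved that
$Z_e(K)\geq 2t(K)+1$. (His count is greater by one, as it includes the point
at infinity.) The problem of determining $Z_e$ was taken up by Lipton,
A.~Townsend and S.~Strogatz \cite{LTS}. Their computations led them to regard
the known bounds as far from sharp, and to conjecture larger values for the
nontrivial knots with at most five crossings. For recent work on Maxwell's
companion problem about point charges see \cite{ABK}, \cite{EP}.

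\medskip
\emph{C. Magnetic zeros.}
A unit current in $W$ has the field
$$
B_W(x)=\int_W\frac{\tau(y)\times(x-y)}{|x-y|^3}\,ds(y).
$$
Its potential is Maxwell's solid angle, a function with values in
$\R/4\pi\mathbb Z$. This function is used in \cite{BA}, \cite{BDR} to
construct knotted fields and Seifert surfaces. We call $B_W$
\emph{nondegenerate} if its zeros are nondegenerate and the magnetic moment
$\frac12\int_W y\times\tau\,ds$ is nonzero. The last condition prevents
critical points from hiding at infinity. Let $Z_m(L)$ be the least number of
zeros of a nondegenerate field $B_W$.

\subsection{Main results}

We determine both invariants for all links.

\begin{theo}\label{t:el}
There is a wire of type $L$ whose electric field has exactly $m$ zeros, all
nondegenerate, if and only if $m$ is odd and $m\geq 2t(L)+1$. In particular
$$
Z_e(L)=2t(L)+1 .
$$
\end{theo}

\begin{theo}\label{t:mag}
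There is a wire of type $L$ whose magnetic field is nondegenerate and has
exactly $m$ zeros if and only if $m$ is even and $m\geq\MN(L)$. In particular
$$
Z_m(L)=\MN(L).
$$
\end{theo}

Three corollaries follow at once; the last one uses \eqref{f:paj}.

\begin{coro}
$Z_e(K)=3$ for every nontrivial torus knot or two-bridge knot $K$.
\end{coro}

\begin{coro}
A link is fibred if and only if it is represented by a wire with nonzero
magnetic moment whose magnetic field vanishes nowhere.
\end{coro}

\begin{coro}
$Z_m(L)\leq Z_e(L)-1$ for every link $L$.
\end{coro}

In his proof of \eqref{f:paj}, Pajitnov takes the Morse
function given by a system of tunnels and adds to its differential a small
closed form. This produces the required behaviour near the link and leaves
the Morse numbers unchanged. For Theorem \ref{t:el} we start from the same
function and perturb its differential several times, until it is
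the field of a wire. Our perturbations are small only away from the charges,
so most of the work is to exclude new zeros close to them. We also borrow
the positive paths of E.~Calabi \cite{Ca} and the spirals of J.~Nash
\cite{Na}. Section \ref{s:sweep} contains the part of the argument common to
both theorems.

\section{Moving a volume charge onto the wire}\label{s:sweep}

\subsection{Sources}

Fix $I\in\{0,1\}$. A \emph{source} is a triple $(\Gamma,\lambda,\rho)$. The
graph $\Gamma$ is the union of a piecewise smooth wire $W$ of type $L$ and
finitely many disjoint smooth arcs, the \emph{hairs}, each attached to $W$ at
one end. The line density $\lambda$ is smooth on each closed edge of
$\Gamma$. The volume density $\rho$ is smooth, with compact support disjoint
from $\Gamma$. We require the following.
\begin{enumerate}
\item[(i)] At each vertex the edges have distinct tangent rays, and their
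densities are nonzero and of the same sign. The density does not vanish on
the hairs.
\item[(ii)] If $I=0$, then $\lambda>0$ and $\rho\geq0$. If $I=1$, then the
total charge is zero, and $\lambda$ vanishes outside a distinguished component
$W_1$ of $W$ and its hairs.
\end{enumerate}
The \emph{field} of the source is
$$
F(x)=\int_\Gamma\lambda(y)\frac{x-y}{|x-y|^3}\,ds
+\int_{\R^3}\rho(y)\frac{x-y}{|x-y|^3}\,dy+I\,B_W(x).
$$
The form $F\cdot dx$ is closed on $\R^3\setminus\Gamma$. We speak of an
\emph{$m$-source} if $F$ has exactly $m$ zeros, they are nondegenerate and lie
outside $\supp\rho$, and for $I=1$ the dipole term of $F$ at infinity is
nonzero.

Each construction below gives a sequence of sources, contained in a fixed
ball, which approximate a given $m$-source. If $I=1$, a construction may
change the total charge by $o(1)$. We then restore it by adding to $\lambda$
a multiple $o(1)$ of a fixed bump function, supported on an arc of $W_1$ away
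from the construction. We do this without further mention.

The fields $F_n$ will converge to $F$ locally uniformly outside a compact set
$T\supset\Gamma$ containing no zero of $F$, and in $C^1$ near the zeros of
$F$. Their multipole expansions at infinity then converge too. The leading
term, a monopole for $I=0$ and a dipole for $I=1$, vanishes nowhere. Hence no
zeros escape to infinity, and we have the following principle.
\begin{itemize}
\item[$(*)$] \emph{The new sources are $m$-sources for large $n$, unless
along a subsequence $F_n$ has zeros $x_n$ converging to a point of $T$.}
\end{itemize}

\begin{lemm}\label{l:seg}
Let $\gamma:[0,\ell]\to\R^3$ be a smooth embedded arc of unit speed, with
density $\lambda$ and constant current $J$. Let $\gamma(s)$ be its point
nearest to $x$, at distance $r<1/2$. Then the field of the arc at $x$ differs
by at most $C(\|\lambda\|_{C^1}+|J|)\log(1/r)$ from that of the segment
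$$
u\mapsto\gamma(s)+(u-s)\gamma'(s),\qquad 0\leq u\leq\ell,
$$
with constant density $\lambda(s)$ and current $J$. The constant $C$ is
uniform over compact families of arcs.
\end{lemm}

\begin{proof}
The points with parameter $u$ on the arc and on the segment are at distance
at least $c(r+|u-s|)$ from $x$, and at distance $O(|u-s|^2)$ from each other.
So the two integrands differ by at most
$C(\|\lambda\|_{C^1}+|J|)/(r+|u-s|)$.
\end{proof}

Suppose that $\Gamma=W$ is smooth. Let $w$ be the vector from the nearest
point of $W$ to $x$, and put $d=|w|$. As $d\to0$ we have
\begin{equation}\label{f:near}
F(x)=\frac{2(\lambda w+I\,\tau\times w)}{d^2}+O\Big(\log\frac1d\Big),
\qquad DF(x)=O(d^{-2}).
\end{equation}
Thus $|F|$ is comparable to $1/d$ near $W$, and a perturbation of size
$o(1/d)$ creates no zeros there.

Still assuming $\Gamma=W$ smooth, call a path $\gamma$ \emph{positive} if it
leaves $W$ along a normal ray at a point where $\lambda>0$, does not meet $W$
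again, and satisfies $F\cdot\gamma'>0$. Reversing both inequalities defines
\emph{negative} paths. Corners of such paths can be smoothed. The source is
\emph{accessible} if, for each sign taken by $\rho$, every point of
$\supp\rho$ is the end of a path of that sign. The aim of this section is the
following proposition.

\begin{prop}\label{p:sweep}
If there is an accessible $m$-source, then there is an $m$-source for which
$\Gamma$ is a smooth wire and $\rho=0$.
\end{prop}

\subsection{Replacing the volume charge by hairs}

\begin{lemm}\label{l:hair}
If there is an accessible $m$-source, then there is an $m$-source with
$\rho=0$.
\end{lemm}

\begin{proof}
1) A \emph{spindle} is a set $\{|y|+|z|\leq\delta\}$ in some Euclidean
coordinates $(y,z)\in\R^2\times\R$. By the Vitali covering theorem there are
finitely many disjoint spindles in $\{\rho\neq0\}$ which cover this set up to
arbitrarily small measure, and on each of which $F$ makes an angle less than
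$10^\circ$ with the $z$-axis. Multiply $\rho$ by a cut-off function supported
in their interiors. The change of $\rho$ can be made arbitrarily small in
$L^4$. By H\"older's inequality its field is uniformly small, and it is
$C^1$-small near the zeros of $F$.

So we still have an $m$-source, and the angles are less than $20^\circ$.
Every point of a spindle is still the end of a path of the appropriate sign.
Indeed, by compactness finitely many compact families of paths reach all of
the original $\supp\rho$, and these keep their signs under a small
perturbation. From now on $\rho$ and $F$ refer to the new source.

\smallskip
2) For each spindle take a path of its sign which arrives at one apex, runs
along the axis, and ends slightly beyond the other apex. By general position
these paths are disjoint embedded arcs. Thicken them to disjoint \emph{tubes}
$$
\Xi:[0,1]^2\times[0,1]\to\R^3 .
$$
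Here $\Xi(v,u)$ is an embedding for $u>0$, and all paths $\Xi(v,\cdot)$ have
the sign of the spindle. For small $u$ the point $\Xi(v,u)$ lies at distance
$u$ on a normal ray of $W$, whose foot and angle are affine functions of
$v_1$ and $v_2$ respectively.

We can arrange that each tube contains its spindle $P$. Near $P$ let $Z$ be
the vector field orthogonal to $F$ whose $y$-component is $-y$. Its
$z$-component is at most $|y|/2$ in absolute value. Hence its flow maps $P$
into itself, and eventually into any neighbourhood of the axis. Cut $Z$ off
outside a small neighbourhood of $P$. Its flow preserves the closed form
$F\cdot dx$, and therefore the signs of paths. Applying the backward flows of
these fields to all the tubes for a long time, we get what we want.

\smallskip
3) In a given tube write $\rho\,dx=a\,dv\,ds$, where $s$ is the arc length
along $\Xi(v,\cdot)$. The function $a$ is smooth and vanishes for $u\leq u_0$,
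with $u_0>0$. Replace this charge by the $n^2$ hairs $\Xi(v,\cdot)$, where
$$
v=\Big(\frac in+\frac j{n^2},\ \frac jn\Big),\qquad 0\leq i,j<n,
$$
with densities $n^{-2}a\pm n^{-5}$, the sign being that of the tube. Doing so
in all tubes gives a source with field $F_n$. Distinct hairs are at distance
at least $cn^{-2}$. The part $u\geq u_0$ of the hair $v$ is at distance at
least $c|v-v'|\geq c/n$ from any other hair $v'$ of its tube.

Let $H$ be the field of the hair nearest to $x$, and let $d=\dist(x,W)$. We
claim that uniformly on bounded sets
\begin{equation}\label{f:homog}
F_n(x)=F(x)+H(x)+o(1/d).
\end{equation}
An arc with density at most $\delta$ has field $O(\delta/r)$ at distance $r$.
So the terms $\pm n^{-5}$ on the other hairs contribute
$O(n^2\cdot n^{-5}\cdot n^2)$. The charges $n^{-2}a$ on the other hairs within
distance $\epsilon$ of $x$ contribute $O(\epsilon+1/n)$, since
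$$
\sum_{0<|v-v'|\leq C\epsilon}\frac{n^{-2}}{|v-v'|}=O(\epsilon)
$$
for each $v'$. The charge $\rho$ within that distance contributes
$O(\epsilon)$. With the kernel cut off at distance $\epsilon$, the remaining
terms are uniformly convergent Riemann sums. This proves \eqref{f:homog}.

\smallskip
4) We apply $(*)$, taking for $T$ the union of $W$ and the tubes. Suppose that
zeros $x=x_n$ approach $T$. Let $\gamma$ be the nearest hair, parametrized by
arc length from $W$. We may suppose it positive, changing all signs
otherwise. Let $\gamma(s)$ be its point nearest to $x$, and put
$r=|x-\gamma(s)|$ and $e=\gamma'(s)$.

By \eqref{f:homog}, $|H(x)|$ is comparable to $1/d$. Since
$|H(x)|\leq Cn^{-2}/r$, we get $r\leq Cn^{-2}d$, and so $s\geq d-r\geq d/2$.
The field of the segment of Lemma \ref{l:seg} has component at least
$cn^{-5}/r$ in the direction of $x-\gamma(s)$. Hence
$$
cn^{-5}/r\leq C/d+Cn^{-2}\log(1/r),
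$$
which forces $r\geq n^{-6}d$ for large $n$. A segment of unit density running
from $p$ to $q$ in the direction $e$ has field with $e$-component
$|x-q|^{-1}-|x-p|^{-1}$. Therefore
$$
H(x)\cdot e\geq-Cn^{-2}\Big(\frac1s+\log\frac1r\Big)=-o(1/d).
$$
On the other hand, \eqref{f:near} and compactness give
$F\cdot\gamma'\geq c/\dist(\gamma,W)$ along all paths of the tube. Since
$r=o(d)$ and $DF=O(d^{-2})$, it follows that $F(x)\cdot e\geq c'/d$. Thus
$F_n(x)\cdot e>0$, a contradiction.
\end{proof}

\subsection{Blow-ups and cones}

From now on $\rho=0$.

\begin{lemm}\label{l:blow}
Let $\Gamma_n$ be graphs, possibly unbounded, with uniformly bounded
densities and currents. Suppose that their length in any ball of radius $R$
is at most $CR$. Let $x_n$ be a zero of the field of $\Gamma_n$, and put
$r_n=\dist(x_n,\Gamma_n)$. Give $(\Gamma_n-x_n)/r_n$ the same densities and
currents. Then a subsequence of its charge and current measures converges
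weakly, and the field of the limit vanishes at the origin.
\end{lemm}

\begin{proof}
Rescaling multiplies the field by $r_n$ and preserves the length bound. The
rescaled measures vanish on the open unit ball. Their part outside the ball
of radius $R$ contributes $O(1/R)$ to the field at the origin.
\end{proof}

We call such a limit a \emph{blow-up}. Three models will occur repeatedly.

\smallskip
(a) A straight line with constant density and current, not both zero, has the
field given by the first term of \eqref{f:near}. It has no zeros.

(b) A \emph{cone} is a union of distinct rays from the origin, with constant
currents and with constant nonzero densities $\lambda_i$ of one sign. The
magnetic field of a ray is orthogonal to $x$. For a unit vector $e$ we have
$$
\frac{x\cdot(x-se)}{|x-se|^3}=\frac{d}{ds}\,\frac{s}{|x-se|}.
$$
Hence $x\cdot F(x)=\sum\lambda_i$, and a cone has no zeros.

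(c) Let $e,\nu$ be orthonormal and $h>0$. Consider the two lines
$\pm h\nu+\R e$, with density $\lambda>0$ and currents $\pm I$ in the
direction $e$. Identify $\xi\nu+\zeta\,e\times\nu$ with $z=\xi+i\zeta$. The
field is
$$
\frac{2(\lambda+iI)}{\bar z-h}+\frac{2(\lambda-iI)}{\bar z+h}.
$$
It vanishes exactly on the line $\xi=0$, $\zeta=Ih/\lambda$.

\begin{lemm}\label{l:cone}
Suppose that the tangent cone at a vertex of an $m$-source is joined to
another cone by a smooth path of cones with the same currents. Then the
source can be changed near the vertex into an $m$-source which coincides with
the second cone in a smaller neighbourhood.
\end{lemm}

\begin{proof}
Place the vertex at the origin. Write the edges as $u\mapsto u\,e_i(u)$ with
$|e_i|=1$, and their densities as $\lambda_i(u)$. For $1/n\leq u\leq2/n$ use a
cut-off to replace $(e_i,\lambda_i)$ by its value at $0$. For $u\leq1/n$
follow the given path of cones, taken stationary near its ends, with parameter
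$\min\big(1,\frac1n\log\frac1{nu}\big)$. The link type is unchanged, since an
arc through the centre of a ball, with both halves transverse to the
concentric spheres, is unknotted.

For the new edges $u\,e_i'(u)$ and $u\,\lambda_i'(u)$ tend to zero uniformly
on $(0,2/n]$. So every blow-up at points approaching $\Gamma$ is a line or a
translated cone. These have no zeros, and $(*)$ applies with $T=\Gamma$.
\end{proof}

\subsection{Splitting a hair}

We now replace a hair by a narrow loop of the wire. By model (c) the
transverse field vanishes somewhere across such a loop. We make the loop
widen fast enough for the longitudinal field to be nonzero there.

\begin{lemm}\label{l:split}
If an $m$-source with $\rho=0$ has a hair, then there is an $m$-source with
$\rho=0$ and one hair fewer.
\end{lemm}

\begin{proof}
We may suppose that the hair is positively charged. This time parametrize it
by arc length $\gamma:[0,\ell]\to\R^3$ starting from its \emph{free} end, and
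write its density as $2\lambda(s)$.

\smallskip
1) \emph{An identity.} Let $\nu$ be a unit normal field along $\gamma$, and
let $h\geq0$ be a function. Give the curves $\gamma_\pm=\gamma\pm h\nu$ the
charges $\lambda\,ds$ and the currents $\pm I$. For a point $x$ and a constant
unit vector $e$ put
\begin{gather*}
R_\pm=|x-\gamma_\pm|,\qquad R=\min(R_+,R_-),\qquad Q=R_+^{-3}+R_-^{-3},\\
\xi=\nu\cdot(x-\gamma),\qquad \zeta=(e\times\nu)\cdot(x-\gamma).
\end{gather*}
We have $(1/R_\pm)'=\gamma_\pm'\cdot(x-\gamma_\pm)/R_\pm^3$ and
$\gamma_\pm'=e\pm h'\nu+(\gamma'-e\pm h\nu')$. So the $e$-component of the
field of $\gamma_\pm$ at $x$ is the integral over $s$ of
\begin{equation}\label{f:ident}
\lambda\Big(\frac1{R_\pm}\Big)'
+h'\,\frac{\lambda(h\mp\xi)+I\zeta}{R_\pm^3}
+O\Big(\frac{|\gamma'-e|+h|\nu'|}{R_\pm^2}\Big).
\end{equation}
Since $R_-^2-R_+^2=4h\xi$, the mean value theorem gives
\begin{equation}\label{f:ineq}
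\frac{h-\xi}{R_+^3}+\frac{h+\xi}{R_-^3}\geq hQ\Big(1-\frac{6\xi^2}{R^2}\Big).
\end{equation}

\smallskip
2) \emph{A model for the attached end.} Write $s_+=\max(s,0)$. Consider the
two broken lines $se\pm(b+\kappa s_+)\nu$, $s\in\R$, with charges
$\lambda(\ell)\,ds$ and currents $\pm I$. We claim that for small $\kappa>0$
their field has no zeros, whatever $b\geq0$ is.

Otherwise apply Lemma \ref{l:blow} with $\kappa\to0$. The blow-up consists of
one or two parallel lines and has a zero, so it is the model (c). Hence at the
zero we eventually have $|\xi|<R/3$ for all $s$, and $I\zeta\geq0$. The first
term of \eqref{f:ident} integrates to zero, and the last is absent. By
\eqref{f:ineq} the $e$-component of the field is positive. This contradiction
proves the claim. Fix such a $\kappa<1$.

\smallskip
3) \emph{The construction.} The space of triples of distinct points of $S^2$
is connected. So by Lemma \ref{l:cone} we may assume the following. Near
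$s=\ell$ the hair is straight and $\lambda$, $\nu$ are constant. Extend these
data in the same way to $[0,\ell+\eta]$, for a small $\eta$. Then the two
adjacent edges of $W$ begin as $\gamma(s)\pm\kappa(s-\ell)\nu$,
$\ell\leq s\leq\ell+\eta$, with charges $\lambda\,ds$ and currents $\pm I$.

Let $\chi$ be a cut-off equal to $1$ on $[0,\ell+\eta/2]$ and to $0$ near
$\ell+\eta$. Replace the hair and these two segments by $\gamma_\pm$, with
$$
h(s)=\kappa(s-\ell)_++\chi(s)\,s\exp\big(-n\exp(-\Lambda s)\big).
$$
The constant $\Lambda$ will be chosen at the end. The second summand tends to
zero in $C^\infty$ as $n\to\infty$, and $h'>0$ for large $n$. The strip
between $\gamma_+$ and $\gamma_-$ is an embedded disc, so the link type is
unchanged. The new sources converge to the old one.

Suppose that zeros $x=x_n$ of $F_n$ approach $\Gamma$, and let $r$ be their
distance from the new graph. The blow-up is a line, a cone, the model of
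step 2, or the model (c). Only the last has zeros. Let $\gamma(s_0)$ be the
point of $\gamma$ nearest to $x$, take $e=\gamma'(s_0)$, and mark values at
$s_0$ by the index $0$. Convergence to the model (c) gives
\begin{equation}\label{f:limit}
\begin{gathered}
\frac{s_0}r\to\infty,\qquad \frac{\ell-s_0}r\to\infty,\qquad \xi_0=o(r),\\
\zeta_0=\frac{Ih_0}{\lambda_0}+o(r),\qquad
r^2\sim h_0^2\Big(1+\frac{I^2}{\lambda_0^2}\Big).
\end{gathered}
\end{equation}

\smallskip
4) \emph{The longitudinal field.} In the following estimates, valid for large
$n$, the constants do not depend on $\Lambda$. We have
$R\geq c(r+|s-s_0|)$ and $h=O(R)$. Differentiating $\xi$ and $\zeta$ shows
that $\xi=\xi_0+O(R^2)$ and $\zeta=\zeta_0+O(R^2)$. All resulting errors in
\eqref{f:ident} and \eqref{f:ineq} are $O(1/R)$, and
$\int ds/R=O(\log(1/r))$. The rest of the graph contributes $O(1)$.
Integrating the first term of \eqref{f:ident} by parts, we obtain
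$$
F_n(x)\cdot e\geq\int_0^{\ell+\eta}
h'\big((1-o(1))\lambda h+I\zeta_0\big)Q\,ds
-\frac{2\lambda(0)}{|x-\gamma(0)|}-C\log\frac1r .
$$
The integrand is nonnegative, so we may restrict the integral to
$|s-s_0|\leq Ar$ with $A$ large and fixed. On this interval the ratios
$h/h_0$, $h'/h_0'$ and $\lambda/\lambda_0$ tend to $1$, because $r/s_0\to0$
and $nr\to0$. Moreover $Q\sim2(r^2+(s-s_0)^2)^{-3/2}$ there, and the integral
of the last function over $\R$ is $4/r^2$. By \eqref{f:limit} we have
$\lambda_0h_0+I\zeta_0\sim\lambda_0r^2/h_0$. Letting $A$ grow, we see that
the integral is at least $(4-o(1))\lambda_0h_0'/h_0$.

Put $N=n\exp(-\Lambda s_0)$, so that $N\to\infty$. Then
\begin{gather*}
\frac{h_0'}{h_0}=\frac1{s_0}+\Lambda N,\qquad
\log\frac1r=\log\frac1{s_0}+N+O(1),\\
\frac{2\lambda(0)}{|x-\gamma(0)|}\leq(2+o(1))\frac{\lambda_0}{s_0}+O(1).
\end{gather*}
Consequently
$$
F_n(x)\cdot e\geq\Big(\frac{\lambda_0}{s_0}-C\log\frac1{s_0}\Big)
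+(3\Lambda\min\lambda-C)\,N-O(1).
$$
The first bracket is bounded below. If $3\Lambda\min\lambda>C$, the right
side tends to $+\infty$, a contradiction. The lemma follows from $(*)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:sweep}]
Apply Lemma \ref{l:hair}, and remove the hairs one at a time by Lemma
\ref{l:split}. Every remaining vertex has two edges. By Lemma \ref{l:cone} we
can make these opposite rays of equal density, and then the wire and its
density are smooth.
\end{proof}

\section{Proof of Theorem \ref{t:el}}

We first recall Lipton's argument for necessity. The potential $U_W$ of $E_W$
is harmonic, so it has no local extrema. Its high level sets bound tubular
neighbourhoods of $W$, and its low level sets are spheres. Thus $-U_W$ builds
the exterior of $L$ from its boundary with $k$ one-handles, $k'$ two-handles
and one three-handle at infinity. The one-handles give a system of tunnels,
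so $k\geq t(L)$. The Euler characteristic gives $k'=k+1$.

Conversely, let $m=2k+1$ with $k\geq t(L)$, and take $I=0$.

\begin{lemm}
There is an accessible $m$-source.
\end{lemm}

\begin{proof}
Take any wire $W$. As in \cite{Pa}, a system of $k$ tunnels gives a proper
Morse function $g:\R^3\setminus W\to(0,\infty)$ with $m$ critical points, all
of index $1$ or $2$. We can take $g=U_W$ near $W$ and $g=1/|x|$ near infinity.
By the Morse lemma, after composing $g$ with a diffeomorphism supported near
its critical points, we may assume that near each of them it is a harmonic
quadratic polynomial.

Now $\supp\Delta g$ is compact and contains no critical point. Choose a smooth
$\beta\geq0$ with compact support in $(0,\infty)$ such that
$\Delta g\leq\beta(g)|\nabla g|^2$. Define $\varphi$ by $\varphi(0)=0$,
$\varphi'(0)=1$ and $\varphi''=-\beta\varphi'$. The function $U=\varphi(g)$
has the same critical points as $g$, and
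$$
\rho:=-\frac{\Delta U}{4\pi}
=\frac{\varphi'(g)}{4\pi}\big(\beta(g)|\nabla g|^2-\Delta g\big)\geq0
$$
has compact support disjoint from $W$. Put $\lambda=\varphi'(\infty)>0$. The
function $U-\lambda U_W$ is constant near $W$ and tends to zero at infinity,
so it is the potential of $\rho$. Hence $-\nabla U$ is the field of
$(W,\lambda,\rho)$.

The density $\rho$ vanishes to second order at the critical points. Cutting
it off within distance $\epsilon$ of them changes it, and its field, by
$O(\epsilon)$ in $C^1$. This gives an $m$-source whose potential has only
saddles. For a dense set of points the ascending gradient line therefore
enters a thin tubular neighbourhood of $W$. From there we can ascend along a
normal ray, by \eqref{f:near}. Any noncritical point is joined to this dense
set by a short ascending segment. Reversing these paths proves accessibility.
\end{proof}

Proposition \ref{p:sweep} now gives a smooth wire with a smooth density
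$\lambda>0$ whose field has exactly $m$ zeros, all nondegenerate. It remains
to make $\lambda$ constant.

There is $\alpha_0>0$ such that for $0<\alpha\leq\alpha_0$ the field of the
uniformly charged helix $(\alpha\cos s,\alpha\sin s,s)$ has no zeros. Indeed,
this helix is an $\alpha$-Lipschitz graph over its axis, so every blow-up with
$\alpha\to0$ is a line.

Fix $0<\epsilon<\min\lambda$. Choose an integer $j$ so large that the smooth
positive function $\alpha$ defined by
$\sqrt{1+\alpha^2}=(\lambda/\epsilon)^{1/j}$ is at most $\alpha_0$. Let
$\gamma(s)$ be a component of the wire, of unit speed and length $\ell$, with
a periodic orthonormal normal frame $\nu_1,\nu_2$. Replace it by the spiral
$$
\gamma(s)+\frac{\alpha(s)}{\omega}
\big(\nu_1(s)\cos\omega s+\nu_2(s)\sin\omega s\big),
\qquad\omega=\frac{2\pi n}{\ell},
$$
with density $\lambda/\sqrt{1+\alpha^2}$. Do this for all components. The
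speed of the spiral is $\sqrt{1+\alpha^2}+O(1/n)$, so the charges converge
weakly to the old ones. Every blow-up is a line or a helix similar to one of
those above. By $(*)$ we obtain an $m$-source for large $n$.

Carry $\alpha$ over to the new wire and repeat. After $j$ steps the density
is the constant $\epsilon$. \qed

\section{Proof of Theorem \ref{t:mag}}

\subsection{Solid angles and regular Morse maps}

Let $W$ have nonzero magnetic moment $p$, and write $B_W\cdot dx=d\Omega$.
Compactify $\R^3$ to $S^3$ using the chart $y=x/|x|^3$. In this chart
$\Omega=\mathrm{const}-p\cdot y+O(|y|^{3/2})$ is of class $C^1$, and infinity
is a regular point. Near $W$ we have $\partial\Omega/\partial\theta=2+o(1)$ by
\eqref{f:near}, where $\theta$ is the meridional angle. For a suitable framing
$\Omega-2\theta$ is single-valued there, and a radial cut-off interpolates
between $\Omega$ and $2\theta$ keeping the $\theta$-derivative positive.

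Suppose that $B_W$ is nondegenerate. This interpolation, together with a
smoothing at infinity, turns $\Omega/2$ into a regular Morse map whose
critical points are the zeros of $B_W$. Their number is at least $\MN(L)$. It
is even, since the exterior has Euler characteristic zero. This proves
necessity.

Conversely, let $m\geq\MN(L)$ be even, and take $I=1$.

\begin{lemm}
There is an accessible $m$-source.
\end{lemm}

\begin{proof}
By \cite{PRW} (see also \cite{Go}), every link has a regular Morse map $f$
with $\MN(L)$ critical points, all of index $1$ or $2$, whose regular fibres
are connected. Adding cancelling pairs of indices $1$ and $2$, we get such a
map with $m$ critical points.

Take a wire $W$ with nonzero moment. Composing $f$ with a diffeomorphism, we
may assume that $2\,df=d\Omega$ at infinity, and that $f$ is harmonic near its
critical points. The interpolation above and a $C^1$-small change near
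infinity make $2\,df=d\Omega$ in neighbourhoods of $W$ and of infinity. They
create no critical points and keep the regular fibres connected. The two forms
have the same periods, so $2\,df-d\Omega=dv$, where $v$ has compact support
and is locally constant near $W$. Put $\rho=\Delta v/4\pi$. Then $\int\rho=0$,
and $(W,0,\rho)$ is an $m$-source with field $2\nabla f$.

Fix a thin tubular neighbourhood $V$ of the component $W_1$. A point of
$\supp\rho$ can be moved to a regular fibre by a short ascending segment, and
also by a short descending one. It can then be joined to $V$ inside the fibre.
Tilting these paths slightly, we see that the point is reached from $V$ both
by a path with $df>0$ and by a path with $df<0$. Finitely many compact
families of such paths suffice for all of $\supp\rho$.

Now give $W_1$ the density $\epsilon\lambda_1$, where $\lambda_1$ is a nonzero
smooth function with integral zero. This adds to $2\,df$ an exact form of size
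$O(\epsilon/d)$. For small $\epsilon$ we still have an $m$-source, and
$F\cdot dx$ keeps its sign on the chosen paths. In $V\setminus W_1$ the
meridional component of $F$ is positive. So any two points there are joined by
a path with $F\cdot\gamma'>0$, and by one with $F\cdot\gamma'<0$, winding many
times around $W_1$. Finally, by \eqref{f:near} a short normal segment starting
where $\lambda_1\neq0$ is a path of the sign of $\lambda_1$. Concatenating
these three pieces proves accessibility.
\end{proof}

Proposition \ref{p:sweep} gives an $m$-source $(W,\lambda,0)$ with $W$ smooth,
$\lambda$ supported on $W_1$, and $\int\lambda\,ds=0$. Let $F$ be its field.
We shall imitate the charge $\lambda$ by winding $W_1$ into a solenoid of
variable pitch.

\subsection{The solenoid}

Near $W_1$ use the arc length $s$, the distance $d$, and the angle $\theta$
measured in a parallel normal frame. The curves on which $d$ and $\theta$ are
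constant will be called \emph{parallels}; they are orthogonal to the normal
discs. Choose a function $\Phi>0$ on $W_1$ with $\Phi'=-\lambda$. On the torus
$\Sigma=\{d=a\}$ consider the curve
$$
\theta=\psi(s),\qquad \psi'=2\Phi/a^2 .
$$
For a sequence of values $a\to0$ it closes up after one turn along $W_1$.
Substituting it for $W_1$ gives a wire of type $L$. Let $B_a$ be the magnetic
field of this wire.

Average the current over the curves $\theta=\psi(s)+\theta_0$,
$0\leq\theta_0\leq2\pi$. The average is the sum of two currents on $\Sigma$.
The first is the mean of the unit currents along the parallels; call its field
$B'$. The second runs along the meridians. It is the curl of the vector field
$M$ equal to $(\psi'/2\pi)\nabla s$ for $d<a$ and to zero for $d>a$. Its
magnetic field is therefore $4\pi M+E'$, where $E'$ is the electric field of
the charge $-\operatorname{div}M$. The field $M$ is tangent to $\Sigma$, and
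for $d<a$ we have $|\nabla s|=1+O(a)$ and $\Delta s=O(a)$. So this charge has
density
$$
\frac{\lambda(s)+O(a)}{\pi a^2}\qquad\text{on }\{d<a\}.
$$
The curve and each of its rotated copies bound a strip in $\Sigma$. Hence, by
Amp\`ere's formula, the field of the curve minus that of the average is the
gradient of a double layer potential
$$
D(x)=\int_\Sigma\sigma(y)\,k(x,y)\,dA(y),\qquad
k(x,y)=\frac{\det(x-y,u_1,u_2)}{|x-y|^3}.
$$
Here $u_1,u_2$ is an oriented orthonormal basis of $T_y\Sigma$, and $\sigma$
is a function of $\theta-\psi(s)$ with $|\sigma|\leq1$. Altogether, off
$\Sigma$,
\begin{equation}\label{f:sol}
B_a=B'+4\pi M+E'+\nabla D+B_{W\setminus W_1}.
\end{equation}

For $d\geq2a$ we have $\nabla D=O(a/d^2)$. It follows that $B_a-F\to0$, with
derivatives, away from $W_1$. As in $(*)$, the magnetic moment is nonzero for
small $a$, and we need only exclude zeros with $d\to0$. If $d/a\to\infty$,
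rescale by $1/d$ as in Lemma \ref{l:blow}. The term $\nabla D$ disappears, and
the other terms converge to the field of the model (a), which has no zeros.

It remains to consider $d=O(a)$. We use the vector field
$$
Y=\partial_\theta+\frac1{\psi'(s)}\,\partial_s ,
$$
whose flow preserves $\Sigma$ and $\sigma$. In this region $|Y|=O(a)$. We
evaluate the terms of \eqref{f:sol} on $Y$.

\smallskip
1) The product $4\pi M\cdot Y$ equals $2$ for $d<a$ and $0$ for $d>a$.

\smallskip
2) Apply Lemma \ref{l:seg} to each parallel and average. Up to an error
$O(\log(1/a))$, the field $B'$ is that of a straight cylindrical sheet. Hence
$B'\cdot Y$ is $o(1)$ for $d<a$ and $2+o(1)$ for $d>a$.

\smallskip
3) After rescaling by $1/a$, the charge $-\operatorname{div}M$ has bounded
density and converges to a uniformly charged solid cylinder. So $E'$ is radial
up to an error $o(1/a)$, and $E'\cdot Y=o(1)$. Clearly also
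$B_{W\setminus W_1}\cdot Y=o(1)$.

\smallskip
4) Cut $Y$ off outside a fixed neighbourhood of $W_1$. Its $C^2$-norm is
bounded independently of $a$. The derivative of $\partial_\theta$ is
skew-symmetric at the points of $W_1$. Hence the symmetric part of $DY$ is
$O(a)$ on $\Sigma$. By invariance of $\Sigma$ and $\sigma$, we can compute
$Y\cdot\nabla D$ by moving $x$, $y$, $u_1$, $u_2$ simultaneously with the flow
of $Y$ and differentiating $k$. Put $v=x-y$. Since
$Y(x)-Y(y)=DY(y)v+O(|v|^2)$, this derivative is
$$
\Big(\operatorname{tr}DY(y)-3\,\frac{v\cdot DY(y)v}{|v|^2}\Big)k
+O\Big(\frac1{|v|}\Big)=O\Big(a|k|+\frac1{|v|}\Big).
$$
The integral $\int_\Sigma|k|\,dA$ is bounded. For $|v|=O(a)$ this is the usual
bound for a double layer on a surface of bounded geometry, applied to
$\Sigma/a$. For the remaining part it follows from $|k|\leq|v|^{-2}$. Also
$\int_\Sigma dA/|v|=O(a\log(1/a))$. Thus $Y\cdot\nabla D=o(1)$.

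\smallskip
Adding up, we get $B_a\cdot Y=2+o(1)$ uniformly off $\Sigma$. By continuity
this also holds at the points of $\Sigma$ not on the wire. So $B_a$ has no
zeros in this region. For small $a$ it is nondegenerate and has exactly $m$
zeros. \qed

\section{Examples and remarks}

The knots $3_1$, $4_1$, $5_1$ and $5_2$ all have tunnel number one. Each of
them can therefore be bent so as to have only three equilibria, and the larger
values conjectured in \cite{LTS} are not the minima. The first three are
fibred and have $Z_m=0$, while $Z_m(5_2)=2$. Our wires involve many widely
separated scales, which may explain why numerical experiments did not find
them.

The two invariants can be far apart. The connected sum of $n$ trefoils is
fibred. Its tunnel number is at least $n$ by \cite{SS}, and at most $n$ since
it has an $(n+1)$-bridge presentation. So for this knot $Z_m=0$ and
$Z_e=2n+1$.

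K.~Baker \cite{Ba} proved that the Morse--Novikov number of knots is additive
under connected sum. Theorem \ref{t:mag} then gives
$$
Z_m(K_1\#K_2)=Z_m(K_1)+Z_m(K_2).
$$
In contrast, T.~Kobayashi's examples \cite{Ko} of degeneration of the tunnel
number show that $Z_e(K_1)+Z_e(K_2)-Z_e(K_1\#K_2)$ can be arbitrarily large.

\section{Generalizations and a question}

If wires converge in $C^1$ to a smooth wire, then all blow-ups are lines. So
the wires of Theorems \ref{t:el} and \ref{t:mag} keep their properties under
$C^1$-small perturbations, and can be taken real analytic. The lower bound in
Theorem \ref{t:el} holds for any smooth positive density. Hence nothing is
gained by allowing a nonuniform charge.

Both lower bounds use nondegeneracy. Without it several zeros might merge into
one.

\medskip
{\bf Question.} Is there a constant $C$ such that every knot is represented by
a wire whose electric field vanishes at no more than $C$ points, degenerate
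zeros being allowed?

\end{document}
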